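# Quenched and annealed surface tensions in the 2d random-bond Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Ising model with i.i.d. bounded ferromagnetic couplings, dilution being allowed. Wouts asked whether Jensen's inequality $\tau^\lambda\le\lambda\tau^{\rm q}$ between the averaged and quenched surface tensions is strict. This was known only at low temperature. We prove it for every $\lambda>0$, every direction and every non-degenerate law of the couplings, as soon as $\tau^{\rm q}>0$. For couplings $\beta+\varepsilon\omega_e$ with $\beta>\beta_{\rm c}$, we also determine the size of the gap by representing the interface as a directed random walk. Along an axis and for $0<\lambda\le1$, it is asymptotic to $\frac23\lambda^3\coth^4(2\beta)\sinh(\tau_\beta)\,\varepsilon^4$.

## 1. The model and the results

### 1.1. Introduction

Huse and Henley [16] introduced directed polymers in a random environment as a model for the interface of a planar Ising ferromagnet with impurities. They predicted that impurities govern this interface throughout the ordered phase, however weak they are. The simplest thermodynamic form of this prediction is a gap between the quenched and annealed free energies.

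For polymers the gap is well understood. Comets and Vargas [9] proved that it is positive at all temperatures. Lacoin [19] showed that it is essentially of fourth order in the disorder, and Nakashima [21] found the constant. Zygouras [26] treated random walks in a random potential, which may backtrack. In all these models the weight of a path is a product of independent factors. The weight of an Ising interface involves the fluctuations of both bulk phases, and depends nonlinearly on every coupling.

For the Ising model itself, Wouts [25] constructed the quenched surface tension $\tau^{\rm q}$, together with the surface tensions $\tau^\lambda$ obtained by averaging the $\lambda$-th power of the interface partition function. He singled out the question of whether the inequality $\tau^\lambda\le\lambda\tau^{\rm q}$ is strict. He proved that it is below a temperature depending on $\lambda$, provided that the couplings exceeding the minimal value percolate. To our knowledge this has remained the best result.

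In this paper we answer the question in two dimensions, and we compute the gap at weak disorder.

Our starting point at weak disorder is the work of Ioffe, Ott, Shlosman and Velenik [17] on critical prewetting. They treat the interface as a directed, cone-confined object, on which a perturbation too weak to affect the bulk acts only through an exponential tilt. In their case the perturbation is a magnetic field of order $1/N$. The proof of our general theorem bears a loose resemblance to this, the perturbation being a change of the couplings of order $1/r$ at distance $r$ inside a cone. For the weak-disorder theorem we use their idea in full, including their factorization of the interface into independent steps.

### 1.2. The model

The spins sit on the faces of $\mathbb Z^2$, so that Peierls contours consist of edges of $\mathbb Z^2$. The two spins $\sigma,\sigma'$ separated by an edge $e$ contribute $e^{J_e\sigma\sigma'}$ to the Gibbs weight; the inverse temperature is absorbed into $J_e$. We assume that the $J_e$ are i.i.d., take values in a bounded interval $[0,J_{\max}]$, and are not almost surely constant. Their law is $\mathbb P$.

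For a finite $A\subset\mathbb Z^2$, let $\Xi_A(S)$ be the sum of $\prod_{e\in\eta}e^{-2J_e}$ over the sets $\eta$ of edges in $A$ whose set of odd-degree vertices is $S$. Put $G_A(u,u)=1$ and
$$G_A(u,v)=\frac{\Xi_A(\{u,v\})}{\Xi_A(\varnothing)},\qquad G(u,v)=\lim_{A\uparrow\mathbb Z^2}G_A(u,v).$$
If $A$ is a box with $u,v$ on its boundary, then $G_A(u,v)$ is the ratio of the partition functions with and without an interface from $u$ to $v$. By Kramers–Wannier duality, $G_A$ is also the two-point function of the free Ising model on $A$ with couplings $\operatorname{artanh}e^{-2J_e}$.

For $x\in\mathbb R^2$ and $\lambda>0$, define
$$\tau^{\rm q}(x)=-\lim_{n\to\infty}\frac1n\,\mathbb E\log G(0,[nx]),\qquad \tau^\lambda(x)=-\lim_{n\to\infty}\frac1n\log\mathbb E\big[G(0,[nx])^\lambda\big].$$
The annealed surface tension is $\tau^1$.

### 1.3. The main results

**Theorem 1.1.** *If $\tau^{\rm q}(x)>0$, then $\tau^\lambda(x)<\lambda\tau^{\rm q}(x)$ for every $\lambda>0$. Moreover, if $\tau^1(x)>0$, then $\lambda\mapsto\tau^\lambda(x)/\lambda$ is strictly decreasing on $(0,\infty)$.*

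No assumption is made on the strength of the disorder, on the distance to the critical point, or on the curvature of the Wulff shape.

**Remark.** Let $I$ be the convex rate function for lower deviations of the surface tension. By [25], $\tau^\lambda=\inf_\tau\{\lambda\tau+I(\tau)\}$. Theorem 1.1 therefore says that $I(\tau^{\rm q}-r)=o(r)$ as $r\downarrow0$. Wouts expects $I(\tau^{\rm q}-r)\sim cr^{3/2}$, which corresponds to a gap of order $\lambda^3$, as in Kardar's replica computation [18].

The next result gives this cubic law to leading order in the disorder. Let $\tau_\beta=2\beta+\log\tanh\beta$ be the surface tension of the homogeneous model along an axis.

**Theorem 1.2.** *Let $\beta>\beta_{\rm c}$ and $J_e=\beta+\varepsilon\omega_e$, where the $\omega_e$ are i.i.d. and bounded, with mean $0$ and variance $1$. For every $\lambda\in(0,1]$,*
$$\lim_{\varepsilon\downarrow0}\frac{\lambda\tau^{\rm q}(\mathsf e_1)-\tau^\lambda(\mathsf e_1)}{\varepsilon^4}=\frac23\,\lambda^3\coth^4(2\beta)\,\sinh\tau_\beta .$$

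### 1.4. Structure of the proof

**Confinement to a narrow cone.** If Theorem 1.1 fails, then $s\mapsto\tau^s(x)$ is linear near $0$. A finite-size criterion then shows that a normalized small moment of $G$ is at least $N^{-4}$ at some point at distance of order $N$ (Lemma 3.1). The criterion is in the spirit of [2, 9]. We also show that the relevant interfaces contain a point after which they stay in a cone of small aperture $\delta$.

**The cost of a cone.** We perturb the law of the couplings by $a/r$ at distance $r$ inside the cone. This costs $N^{C\delta a^2}$ and reduces the weight of the interface by $N^{-ca}$. Taking $a$ of order $1/\delta$ beats every fixed power of $N$ (Lemma 3.3), which is a contradiction.

The use of fractional moments with a change of measure comes from polymers [19]. The profile $1/r$ comes from fluctuation bounds in first-passage percolation [8, 22].

**Random walk representation.** At weak disorder we compute the effective weight that the couplings put on a given interface. Repeating the expansion of [17, Appendix A], we absorb its mean into the law of a directed random walk with i.i.d. steps (Section 4).

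**From one block to infinite length.** On blocks of length $T\varepsilon^{-4}$ we compare this walk with the stochastic heat equation (Section 5), as [1] does for polymers. We then glue the blocks following Nakashima's scheme [21] (Section 6).

### 1.5. Open problems

- Theorem 1.2 takes $\varepsilon\downarrow0$ at fixed $\lambda$. We do not prove the cubic law as $\lambda\downarrow0$ at fixed disorder.
- Extending Theorem 1.1 to Potts models requires a substitute for property $\mathsf P$ below.
- Wouts's question remains open in dimensions three and higher.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Surface tensions and random lines

### 2.1. Surface tensions

By Griffiths' inequalities, $G_A$ increases with $A$ and with each $e^{-2J_e}$. Moreover,
$$G(u,w)\ge G(u,v)G(v,w),\qquad e^{-2J_{\max}\|u-v\|_1}\le G(u,v)\le1 .$$
With the inequalities of Harris, Hölder and Jensen, this gives the existence of the limits and the following properties.

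- $\mathsf S_1$: $\tau^\lambda$ and $\tau^{\rm q}$ are seminorms invariant under the lattice symmetries. Hence each is a norm or vanishes identically. Also $\mathbb E\,G(0,z)^\lambda\le e^{-\tau^\lambda(z)}$ and $\tau^\lambda(z)\ge z_1\tau^\lambda(\mathsf e_1)$.
- $\mathsf S_2$: $\lambda\mapsto\tau^\lambda(x)$ is concave and non-decreasing, and $0\le\tau^\lambda\le\lambda\tau^{\rm q}$. In particular $\tau^\lambda/\lambda$ is non-increasing.
- $\mathsf S_3$: $\frac1n\mathbb E\log\sum_{|y|\le n}G(0,(n,y))\to-\tau^{\rm q}(\mathsf e_1)$. This follows from Kingman's theorem in rational directions, the Lipschitz continuity of $\log G$, and symmetry.

These surface tensions agree with those of [25], which are defined with Dobrushin boundary conditions in large rectangles $R$. One inequality is $G_R\le G$. For the other, bound $G_R$ from below by a product of translates of $G_A(0,[mx])$ for a fixed box $A$, apply Harris's inequality, and let $A$ and then $m$ grow.

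### 2.2. Random lines

We use the random-line representation of [23], summarized in [17, Section 2.2]. A local splitting rule extracts from each edge set with odd vertices $u,v$ a path $\gamma$ from $u$ to $v$. This gives
$$G_A(u,v)=\sum_{\gamma:u\to v}q_A(\gamma),\qquad q_A(\gamma)=\frac{\Xi_{A\setminus\Delta(\gamma)}(\varnothing)}{\Xi_A(\varnothing)}\prod_{e\in\gamma}e^{-2J_e}.\tag{2.1}$$
Here $\Delta(\gamma)$ consists of the edges of $\gamma$ and the adjacent edges whose absence is forced by the rule. The following skeleton inequality holds for arbitrary ferromagnetic couplings.

- $\mathsf P$: The total weight of the paths $\gamma_1\circ\dots\circ\gamma_m$, where $\gamma_i$ goes from $u_{i-1}$ to $u_i$ inside $A_i$, is at most $C^m\prod_iG_{A_i}(u_{i-1},u_i)$.

Indeed, $q_A(\gamma_1\circ\gamma_2)$ equals $q_A(\gamma_1)\,q_{A\setminus\Delta(\gamma_1)}(\gamma_2)$ up to a bounded factor from the junction. Removing edges from $A$ increases the weight of each remaining path and decreases $G_A$. One sums out the pieces one at a time.

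In Section 3, paths are weighted in a large finite box. All bounds are uniform in the box and pass to the limit.

## 3. Strictness of Jensen's inequality

### 3.1. Setting

If $\tau^1\equiv0$, all $\tau^\lambda$ vanish by $\mathsf S_2$ and there is nothing to prove. So assume that all $\tau^\lambda$ are norms. By concavity, it suffices to rule out that $s\mapsto\tau^s(x)$ is linear on an interval $(0,\lambda]$ for some $x\ne0$. Suppose it is, with $\lambda\le1$.

Choose a linear form $h$ with $\lambda h\le\tau^\lambda$ and $\lambda h(x)=\tau^\lambda(x)$. For $r\in(0,\lambda]$, set
$$\sigma_r(z)=\tau^r(z)-rh(z)\ge0,\qquad X(u,v)=G(u,v)\,e^{h(v-u)}.$$
By $\mathsf S_1$,
$$\mathbb E\,X(u,v)^r\le e^{-\sigma_r(v-u)}\le1.\tag{3.1}$$

The function $r\mapsto\sigma_r(z)$ is concave and non-negative. Hence the zero set $F$ of $\sigma_r$ is the same for all $r\in(0,\lambda)$. It is a closed convex cone containing $x$, and $h>0$ on $F\setminus\{0\}$.

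Let $y$ span an extreme ray of $F$, with $h(y)=1$. Let $\ell\neq0$ be a linear form with $\ell(y)=0$ and $\ell\ge0$ on $F$. In this section $|z|=\max(|h(z)|,|\ell(z)|)$.

Fix $s=\lambda/16$, and fix $C_0$ with $\ell<C_0h$ on $F\setminus\{0\}$. For $\delta>0$, let $\mathcal K_\delta=\{-\delta h\le\ell\le C_0h\}$. By compactness,
$$\sigma_s(z),\ \sigma_{3s}(z)\ \ge\ c_\delta|z|\qquad\text{for }z\notin\mathcal K_\delta.\tag{3.2}$$

### 3.2. A polynomial lower bound

**Lemma 3.1.** *Fix $\delta>0$. For all large $N$ there is $z\in\mathbb Z^2$ with $h(z)=N+O(\log N)$, $|\ell(z)|\le\delta N$ and $\mathbb E\,X(0,z)^s\ge N^{-4}$.*

*Proof.* Put $\rho=4\log N/(s\delta N)$ and $h'=h-\rho\ell$. Choose $C_1$ with $\tau^s(z)\ge2s|z|/C_1$ for all $z$, and let
$$B=\{z\in\mathbb Z^2:|h'(z)|\le N,\ |z|\le C_1N\}.$$
Let $\partial B$ be the union of the inner and outer vertex boundaries of $B$, so that $|\partial B|\le CN$. We claim that
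$$\mathbb E\,G(0,w)^s>N^{-3}e^{-sN}\quad\text{for some }w\in\partial B.\tag{3.3}$$

Suppose not, and consider a path from $0$ to $[ny]$. Set $v_0=0$. As long as $[ny]\notin v_i+B$, let $v_{i+1}$ be the vertex following the last visit to $v_i+B$. Since $h'(y)=1$, the number $m$ of steps is at least $(n-C)/(N+C)-1$.

From $v_i$ until just before it first leaves $v_i+B$, the path runs inside
$$A_i=(v_i+B)\setminus\bigcup_{j<i}(v_j+B)$$
to some $w_i\in v_i+\partial B$. Apply $\mathsf P$, bounding the factors of the other portions by $1$:
$$G(0,[ny])\le\sum_mC^m\sum_{(v_i),(w_i)}\prod_{i<m}G_{A_i}(v_i,w_i).$$
The sets $A_i$ are disjoint, so the factors are independent. Hence
$$\mathbb E\,G(0,[ny])^s\le\sum_m\big(CN^{-1}e^{-sN}\big)^m .$$
This gives $\tau^s(y)\ge(sN+\log N-C)/(N+C)>s$ for large $N$, which contradicts $y\in F$. So (3.3) holds.

For $w$ as in (3.3), $\mathsf S_1$ gives $|w|\le C_1N/2+O(\log N)$. Therefore $|h'(w)|=N+O(1)$. Replacing $w$ by $-w$ if necessary, we have $h(w)=N+\rho\ell(w)+O(1)$. Then
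$$cN^{-3}e^{s\rho\ell(w)}\le\mathbb E\,X(0,w)^s\le e^{-\sigma_s(w)},$$
so that $\sigma_s(w)+s\rho\ell(w)\le4\log N$.

This implies both $\ell(w)\le\delta N$ and $\sigma_s(w)=O(\log N)$. By (3.2), applied with arbitrarily small apertures, $\ell(w)\ge-o(N)$. Thus $e^{s\rho\ell(w)}\ge N^{-o(1)}$, and $z=w$ has the required properties. ∎

### 3.3. The cost of staying in a cone

For a finite set $R$, let $\phi$ be the free random-cluster measure on $R$ with cluster weight $2$ and edge parameters
$$p_e=\frac{2e^{-2J_e}}{1+e^{-2J_e}}\in[p_0,1],\qquad p_0>0 .$$
Then $G_R(u,v)=\phi(u\leftrightarrow v)$. We write $\mathsf n_e\in\{0,1\}$ for the state of $e$, and refer to [14] for the FKG and finite-energy properties. The next lemma is a localized form of the power inequality of Grimmett and Piza [15].

**Lemma 3.2.** *Let $A$ be an increasing event with $\phi(A)>0$, and put $D_e=\phi(\mathsf n_e\mid A)-\phi(\mathsf n_e)\ge0$. If $A'\supset A$ depends only on a set $S$ of edges, then*
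$$\sum_{e\in S}D_e\ge\frac{p_0}2\log\frac1{\phi(A')}.$$

*Proof.* Let $\psi=\phi(\cdot\mid A)$, and order $S$. Let $\alpha_e$ and $\beta_e$ be the conditional probabilities that $e$ is open given the earlier edges of $S$, under $\psi$ and $\phi$ respectively. By FKG and finite energy, $\alpha_e\ge\beta_e\ge p_0/2$.

The relative entropy of Bernoulli$(\alpha)$ with respect to Bernoulli$(\beta)$ is at most $(\alpha-\beta)^2/(\beta(1-\beta))$. For $\alpha\ge\beta$ this is at most $(\alpha-\beta)/\beta$.

The marginal of $\psi$ on $S$ is carried by $A'$. Its relative entropy with respect to the marginal of $\phi$ is therefore at least $\log(1/\phi(A'))$. By the chain rule,
$$\log\frac1{\phi(A')}\le\frac2{p_0}\sum_{e\in S}\psi(\alpha_e-\beta_e).$$
Finally $\psi(\alpha_e)=\psi(\mathsf n_e)$. Since $\beta_e$ is an increasing function, $\psi(\beta_e)\ge\phi(\beta_e)=\phi(\mathsf n_e)$. ∎

Let
$$R_\delta=\{v\in\mathbb Z^2:-\sqrt N\le h(v)\le2N,\ |\ell(v)|\le\delta|h(v)|+\sqrt N\}.$$

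**Lemma 3.3.** *There is $c_*>0$ with the following property. For every $\delta\in(0,1]$, all large $N$, and all $z\in R_\delta$ with $h(z)\ge N/2$, the variable $Y=G_{R_\delta}(0,z)e^{h(z)}$ satisfies*
$$\mathbb E\,Y^{2s}\le N^{-c_*/\delta}.$$

*Proof.* Write $R=R_\delta$ and $\nu=4s=\lambda/4$. Constants in this proof do not depend on $\delta$. Let $k$ range over the powers of $2$ in $[N^{2/3},N/5]$; there are of order $\log N$ of them. Let $S_k$ be the set of edges of $R$ contained in $\{k<h<2k\}$. These sets are disjoint, and $|S_k|\le C\delta k^2$ for large $N$.

**Step 1: exceptional environments.** Let $\mathcal B_k$ be the event that $\sum G(u,v)>e^{-k/4}$, where the sum is over $u,v\in R$ with $h(v-u)\ge k-C$. By (3.1) and Markov's inequality, $\mathbb P(\mathcal B_k)\le N^Ce^{-3\lambda k/4}$.

A path from $0$ to $z$ visits a vertex $u$ with $h(u)=k+O(1)$, and later a vertex $v$ with $h(v)=2k+O(1)$. By $\mathsf P$,
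$$Y\le Ce^k\sum_{u,v\in R}X(0,u)X(v,z).$$
Hölder's inequality with exponents $4,4,2$ and (3.1) give
$$\mathbb E[Y^\nu;\mathcal B_k]\le N^Ce^{\lambda k/4}\,\mathbb P(\mathcal B_k)^{1/2}\le N^{C}e^{-\lambda k/8}.$$
Thus $\mathcal B=\bigcup_k\mathcal B_k$ satisfies $\mathbb E[Y^\nu;\mathcal B]\le e^{-\sqrt N}$ for large $N$.

Apply Lemma 3.2 with $A=\{0\leftrightarrow z\}$, and with $A'$ the event that $S_k$ contains an open path along which $h$ increases by at least $k-C$. This gives
$$\sum_{e\in S_k}D_e\ge ck\qquad\text{for all }k,\text{ outside }\mathcal B.\tag{3.4}$$

**Step 2: the effect of one coupling.** Let $A_0\le A_1$ be the probabilities of $A$ when $e$ is deleted, respectively contracted. They do not depend on $p_e$, and
$$G_R(0,z)=A_0+\pi(p_e)(A_1-A_0),\qquad\pi(p)=\frac p{p+(1-p)\varrho},$$
where $\varrho\in[1,2]$ does not depend on $p_e$ either. Therefore
$$\pi'\ge\tfrac12,\qquad \tfrac{p_0}2A_1\le G_R(0,z)\le A_1,\qquad G_R(0,z)D_e=\pi(1-\pi)(A_1-A_0).$$
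For $p>p'$ in $[p_0,1]$, it follows that
$$Y^\nu|_{p_e=p}-Y^\nu|_{p_e=p'}\ge c\,(p-p')\,Y^\nu D_e,$$
where the right-hand side may be evaluated at any value of $p_e$ in $[p_0,1]$.

Let $\operatorname{Cov}_e$ denote covariance in the single variable $p_e$ under $\mathbb P$. Since $p_e$ is not constant,
$$\operatorname{Cov}_e(p_e,Y^\nu)\ge c\,Y^\nu D_e.\tag{3.5}$$

**Step 3: the tilt.** Fix $a>0$. Put $b_e=a/k$ for $e\in S_k$, and $b_e=0$ on all other edges. For $r\in[0,1]$, let $\mathbb P_r$ have density $\prod_e\big(1-rb_e(p_e-\mathbb Ep_e)\big)$ with respect to $\mathbb P$. Set $m(r)=\mathbb E_rY^\nu$. By (3.5) and (3.4),
$$m'(r)=-\sum_eb_e\,\mathbb E_r\operatorname{Cov}_e(p_e,Y^\nu)\le-ca\log N\,\big(m(r)-\mathbb E_r[Y^\nu;\mathcal B]\big).$$
The function $Y^\nu\mathbf 1_{\mathcal B}$ increases with the $p_e$, and $\mathbb P_r$ is stochastically smaller than $\mathbb P$. So the last expectation is at most $e^{-\sqrt N}$. As $m(0)\le1$, we obtain $m(1)\le2N^{-ca}$ for large $N$.

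On the other hand,
$$\mathbb E_1\big[(d\mathbb P/d\mathbb P_1)^2\big]\le\exp\Big(2\sum_eb_e^2\Big)\le N^{C\delta a^2}.$$
By Cauchy–Schwarz, $\mathbb E\,Y^{2s}\le(2N^{-ca+C\delta a^2})^{1/2}$. Take $a=c/(2C\delta)$. ∎

### 3.4. Proof of Theorem 1.1

Fix $\delta\le1/8$, let $N$ be large, and take $z$ from Lemma 3.1. Call a path from $0$ to $z$ *regular* if, whenever it visits $u$ before $v$, either $v-u\in\mathcal K_\delta$ or $|v-u|\le N^{1/3}$.

By $\mathsf P$, irregular paths contribute to $X(0,z)$ at most $C\sum X(0,u)X(u,v)X(v,z)$, where the sum is over the offending pairs. By Hölder's inequality and (3.1), the $s$-th moment of each term is at most
$$\exp\big\{-\tfrac13\big(\sigma_{3s}(u)+\sigma_{3s}(v-u)+\sigma_{3s}(z-v)\big)\big\}.$$
The sum of the three $\sigma$'s is at least $c_\delta N^{1/3}$ by (3.2). It is also at least $c(|u|+|v|)-CN$. Hence the irregular contribution has $s$-th moment at most $e^{-N^{1/4}}$.

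A regular path stays in $\{|v|\le CN\}$. Whenever it visits $u$ before $v$,
$$h(v-u)\ge-N^{1/3},\qquad\ell(v-u)\ge-\delta h(v-u)-2N^{1/3}.\tag{3.6}$$
Let $u$ be a vertex of the path maximizing $\ell-8\delta h$. Comparing $u$ with $0$, and applying (3.6) to the pair $u,z$, we get
$$8\delta h(u)\le\ell(u)\le\ell(z)+\delta h(z-u)+2N^{1/3}\le3\delta N.$$
So $h(z-u)\ge N/2$. Every later vertex $v$ satisfies $\ell(v-u)\le8\delta h(v-u)$, by maximality. Together with (3.6), this shows that the path stays in $u+R_{8\delta}$ after visiting $u$.

By $\mathsf P$, regular paths therefore contribute at most
$$C\sum_{|u|\le CN,\ h(z-u)\ge N/2}X(0,u)\,G_{u+R_{8\delta}}(u,z)\,e^{h(z-u)}.$$
Cauchy–Schwarz, (3.1) and Lemma 3.3 now give
$$N^{-4}\le\mathbb E\,X(0,z)^s\le e^{-N^{1/4}}+CN^{2-c_*/(16\delta)}.$$
This is false for small $\delta$ and large $N$. Hence $\tau^\lambda(x)/\lambda$ is strictly decreasing. Since it is bounded by $\tau^{\rm q}(x)$, the theorem follows. ∎

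## 4. Random walk representation at weak disorder

From now on $J_e=\beta+\eta_e$, with $\eta_e=\varepsilon\omega_e$ and $\varepsilon$ small. We write $\tau=\tau_\beta$, $\tau^\lambda=\tau^\lambda(\mathsf e_1)$ and $\tau^{\rm q}=\tau^{\rm q}(\mathsf e_1)$, and $|\cdot|$ is the Euclidean norm. The infinite-volume weights (2.1) are denoted by $q_\eta$, and $q=q_0$.

### 4.1. The homogeneous interface

Let $\mathcal Y=\{z:|z_2|\le z_1\}$. A vertex $u$ of a path is a *cone-point* if the path lies in $u-\mathcal Y$ before $u$ and in $u+\mathcal Y$ after $u$. Let $\mathfrak A$ be the set of non-trivial paths, up to translation, whose endpoints are both cone-points. A path $\gamma$ has length $|\gamma|$ and displacement $(\theta(\gamma),\zeta(\gamma))$.

We import the following from [6] and [17, Sections 5.1 and 5.4, Appendices A and B].

**Theorem 4.1.** *For $\beta>\beta_{\rm c}$ there is $\alpha>0$ such that the following hold.*

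*(a) The sum of $q(\gamma)e^{\tau\theta(\gamma)+\alpha|\gamma|}$ over the paths from $0$ without interior cone-points is finite. If $\gamma$ and $\gamma'$ are joined at a cone-point, then $q(\gamma\circ\gamma')\le Cq(\gamma)q(\gamma')$.*

*(b) There is a probability $\mathsf p$ on $\mathfrak A$, with $\sum_\gamma\mathsf p(\gamma)e^{\alpha|\gamma|}<\infty$, such that*
$$e^{\tau\theta(\gamma)}q(\gamma)=\sum_{M\ge1}\ \sum_{\gamma_1\circ\dots\circ\gamma_M=\gamma}\ \prod_i\mathsf p(\gamma_i)\qquad\text{for all }\gamma\in\mathfrak A.$$
*Under $\mathsf p$, the variable $\zeta$ is centred. With $\mu=\mathsf E\theta$, the ratio $\chi=\mathsf E\zeta^2/\mu$ is the curvature of the Wulff shape at $\tau\mathsf e_1$.*

The references state the exponential tails for the displacement. Tails for the length follow from $\mathsf p\le e^{\tau\theta}q$ and the skeleton bound $\sum_{|\gamma|\ge m}q(\gamma)\le Ce^{-cm}$.

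By (b), $\mathsf p$ charges every path of $\mathfrak A$ without interior cone-points. In particular it charges the displacements $(1,0)$ and $(2,1)$, which generate $\mathbb Z^2$. The Wulff shape is $\{\cosh t_1+\cosh t_2\le1+\cosh\tau\}$ by the exact solution [20], so $\chi=1/\sinh\tau$.

### 4.2. Effective weight due to the disorder

Set $F_\gamma(\eta)=\log(q_\eta(\gamma)/q(\gamma))$ and $a_e(\gamma)=\partial_eF_\gamma(0)$, with $F_\varnothing=0$.

**Lemma 4.2.** *Suppose that $\gamma$ and $\gamma'$, possibly empty, coincide within distance $r\ge0$ of $e$. Then, uniformly in $\|\eta\|_\infty\le(\beta-\beta_{\rm c})/2$,*
$$|\partial_e(F_\gamma-F_{\gamma'})|\le Ce^{-cr},\qquad|\partial_e\partial_f(F_\gamma-F_{\gamma'})|\le Ce^{-cr-c|e-f|}.$$

*Proof.* The derivative $\partial_e\log\Xi(\varnothing)$ is the expectation, in the dual Ising model, of a bounded even function of the two spins of $e$. For $f\ne e$, the second derivative is the covariance of two such functions. Deleting $\Delta(\gamma)$ sets some dual couplings to zero. All dual couplings stay below a fixed subcritical value.

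In this range, changing the couplings beyond distance $r$ from a set of at most four vertices changes the correlations on that set by $O(e^{-cr})$. This follows from the monotone coupling of the free and wired random-cluster measures, and from exponential decay under the wired measure [12, 14]. Setting the couplings to zero on a circuit separating $e$ from $f$ shows that covariances are $O(e^{-c|e-f|})$. The lemma follows from these two bounds and (2.1). ∎

For a summable sequence $w$, write $U\prec w$ if $U(0)=0$ and, everywhere,
$$|\partial_eU|\le w_e,\qquad|\partial_e\partial_fU|\le w_e\,e^{-c_0|e-f|}.$$
For small $c_0$ and $w^\gamma_e=Ce^{-c_0d(e,\gamma)}$, Lemma 4.2 gives $F_\gamma\prec w^\gamma$. More generally, attaching $\gamma$ to either end of a path changes $F$ by a function $\prec w^\gamma$.

With $c_1=c_0/8$, define the *overlap*
$$\mathcal I(\gamma,\gamma')=\sum_ee^{-c_1d(e,\gamma)-c_1d(e,\gamma')}.$$
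Up to a constant, it bounds both $\sum_e\min(w_e^\gamma,w_e^{\gamma'})$ and $\sum_{e,f}w_e^\gamma w_f^{\gamma'}e^{-c_0|e-f|/2}$. If $\gamma\subset u-\mathcal Y$ and $\gamma'\subset v+\mathcal Y$ with $v_1\ge u_1$, then
$$\mathcal I(\gamma,\gamma')\le Ce^{-c(v_1-u_1)},\qquad\sum_{e\text{ to the right of }v_1}w^\gamma_e\le Ce^{-c(v_1-u_1)}.\tag{4.1}$$

Write $\Lambda(U)=\log\mathbb Ee^U$.

**Lemma 4.3.** *Let $U\prec w$, $U'\prec w'$ and $V\prec w''$, with all weights bounded by a fixed constant. Then $|\Lambda(V+U)-\Lambda(V)|\le C\varepsilon^2\sum_ew_e$, and*
$$\begin{aligned}&\Lambda(V+U+U')-\Lambda(V+U)-\Lambda(V+U')+\Lambda(V)\\&\qquad=\varepsilon^2\sum_e\partial_eU(0)\,\partial_eU'(0)+O\Big(\varepsilon^3\sum_{e,f}w_ew'_fe^{-c_0|e-f|/2}\Big).\end{aligned}$$

*Proof.* By approximation we may assume that there are finitely many variables. The first quantity is an average of expectations of $U$, and the second an average of covariances of $U$ and $U'$, under the measures proportional to $e^{V+sU+tU'}\mathbb P$ with $s,t\in[0,1]$.

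Under such a measure, the conditional law of $\eta_e$ given the other variables has density $e^{O(\varepsilon)}$ with respect to $\mathbb P$. So $\eta_e$ has mean $O(\varepsilon^2)$ and variance $\varepsilon^2+O(\varepsilon^3)$. Write $U=\sum_e\partial_eU(0)\eta_e+\tilde U$. Then $|\partial_e\tilde U|\le C\varepsilon w_e$, and the first bound follows.

The Dobrushin coefficients of the measure are at most $C\varepsilon^2e^{-c_0|e-f|}$. By the covariance estimate [13, Proposition 8.34],
$$|\operatorname{Cov}(g,g')|\le\sum_{e,f}\operatorname{osc}_e(g)\operatorname{osc}_f(g')\big(\mathbf 1_{e=f}+C\varepsilon^2e^{-c_0|e-f|/2}\big).$$
Apply this to the pairs $\eta_e,\eta_f$ with $e\ne f$, and to all terms containing $\tilde U$ or $\tilde U'$. ∎

Put $\mathcal A(\gamma)=\Lambda(F_\gamma)$ and $H_\gamma=F_\gamma-\mathcal A(\gamma)$, so that $\mathbb Ee^{H_\gamma}=1$. We have
$$|F_\gamma|\le C\varepsilon|\gamma|,\qquad|\mathcal A(\gamma)|\le C\varepsilon^2|\gamma|,\tag{4.2}$$
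$$\Lambda(H_\gamma+H_{\gamma'})=\varepsilon^2\sum_ea_e(\gamma)a_e(\gamma')+O\big(\varepsilon^3\mathcal I(\gamma,\gamma')\big).\tag{4.3}$$

Next let $\gamma_1,\gamma_2,\gamma_3\in\mathfrak A$, where $\gamma_2$ may also be empty. Use the indices $12$, $23$, $123$ for concatenations. Then
$$|F_{123}-F_{12}-F_{23}+F_2|\le C\varepsilon e^{-c\theta(\gamma_2)},\qquad|\mathcal A_{123}-\mathcal A_{12}-\mathcal A_{23}+\mathcal A_2|\le C\varepsilon^2e^{-c\theta(\gamma_2)}.\tag{4.4}$$
Indeed, the first combination is $\prec2\min(w^{\gamma_1},w^{\gamma_3})$, and (4.1) applies. For the second, remove this combination from $F_{123}$ using the first bound of Lemma 4.3. Then apply the second bound with $V=F_2$, $U=F_{12}-F_2$ and $U'=F_{23}-F_2$.

### 4.3. Factorization of the averaged weights

**Proposition 4.4.** *There are $\alpha'>0$, a probability $\mathsf p_\varepsilon$ on $\mathfrak A$ and a number $\tau_\varepsilon=\tau+O(\varepsilon^2)$ such that $\sum_\gamma|\mathsf p_\varepsilon-\mathsf p|(\gamma)\,e^{\alpha'|\gamma|}\le C\varepsilon^2$ and, uniformly in $\gamma\in\mathfrak A$,*
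$$e^{\tau_\varepsilon\theta(\gamma)}q_\eta(\gamma)=e^{H_\gamma+O(\varepsilon^2)}\sum_{M\ge1}\ \sum_{\gamma_1\circ\dots\circ\gamma_M=\gamma}\ \prod_i\mathsf p_\varepsilon(\gamma_i).$$

*Proof.* Take a decomposition $\gamma=\gamma_1\circ\dots\circ\gamma_M$ as in Theorem 4.1(b). Let $\mathcal A_{i,j}=\mathcal A(\gamma_i\circ\dots\circ\gamma_j)$, and let $\mathcal A_{i,j}=0$ if $i>j$. Telescoping gives
$$\mathcal A(\gamma)=\sum_i\mathcal A(\gamma_i)+\sum_{i<j}\Phi_{ij},\qquad\Phi_{ij}=\mathcal A_{i,j}-\mathcal A_{i+1,j}-\mathcal A_{i,j-1}+\mathcal A_{i+1,j-1}.$$
By (4.4), $|\Phi_{ij}|\le b_{j-i}$, where $b_k=C\varepsilon^2e^{-2c_2k}$.

The expansion of [17] needs non-negative interactions, so we add a constant to each term. Let $b=\sum_{k\ge1}b_k$ and $\rho_{ij}=e^{\Phi_{ij}+b_{j-i}}-1\in[0,3b_{j-i}]$. Since $\sum_{i<j}b_{j-i}=Mb+O(\varepsilon^2)$,
$$e^{\mathcal A(\gamma)}=e^{O(\varepsilon^2)}\prod_ie^{\mathcal A(\gamma_i)-b}\prod_{i<j}(1+\rho_{ij}).$$

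Expand the last product as a sum over families of intervals $[i,j]$. Cut the chain at each junction that no interval of the family covers. The sum then factorizes over the resulting blocks.

A block of $k$ pieces has weight $r_k\prod_i\mathsf p(\gamma_i)e^{\mathcal A(\gamma_i)-b}$. Here $r_1=1$, and $r_k$ is the sum of $\prod\rho_{ij}$ over the families covering all $k-1$ junctions. Such a family has total length at least $k-1$. So for $k\ge2$,
$$r_k\le e^{-c_2(k-1)}\Big(\prod_{i<j}\big(1+\rho_{ij}e^{c_2(j-i)}\big)-1\Big)\le e^{-c_2(k-1)}\big(e^{C\varepsilon^2k}-1\big).$$

Let $\hat{\mathsf p}(\gamma)$ be the total weight of the blocks whose concatenation is $\gamma$. Choose $\alpha'\le\alpha/3$ with $\sum\mathsf p(\gamma)e^{3\alpha'|\gamma|}\le e^{c_2/2}$. By (4.2),
$$\sum_\gamma|\hat{\mathsf p}-\mathsf p|(\gamma)\,e^{2\alpha'|\gamma|}\le C\varepsilon^2 .$$
Since $\theta\ge1$, there is $\tau_\varepsilon=\tau+O(\varepsilon^2)$ for which $\mathsf p_\varepsilon=\hat{\mathsf p}\,e^{(\tau_\varepsilon-\tau)\theta}$ has total mass $1$. ∎

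A *chain* is a concatenation $\Gamma$ of pieces from $\mathfrak A$. Its starting point and the ends of its pieces are its *renewal points* $S_0,S_1,\dots$. Let $\mathsf Z(u,u)=1$ and
$$\mathsf Z(u,v)=\sum_{\text{chains from }u\text{ to }v}e^{H_\Gamma}\prod_i\mathsf p_\varepsilon(\gamma_i).$$
Then $\mathbb E\,\mathsf Z(0,z)=\mathsf U(z)$, the probability that the chain from $0$ with i.i.d. $\mathsf p_\varepsilon$-pieces has a renewal point at $z$. By the renewal theorem, $\mathsf U_n=\sum_y\mathsf U(n,y)$ lies in $[c,1]$.

Cut each interface at its first and last cone-points. Theorem 4.1(a), Proposition 4.4 and the bound on attaching a path give
$$c\,\mathsf Z(0,z)\le e^{\tau_\varepsilon z_1}G(0,z)\le C\sum_{u,v}e^{-\alpha'(|u|+|z-v|)}\,\mathsf Z(u,v).\tag{4.5}$$
Paths without cone-points are absorbed in the terms $u=v$.

Taking expectations in (4.5) and using $\mathsf S_1$ shows that $\tau_\varepsilon=\tau^1$. It also shows that $\zeta$ is centred under $\mathsf p_\varepsilon$. Otherwise, by the law of large numbers, the sum of $e^{\tau_\varepsilon n}\mathbb EG(0,(n,y))$ over $y$ of one sign would stay bounded below, while the sum over $y$ of the other sign would tend to $0$. This contradicts reflection symmetry.

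## 5. The effective walk on the scale $\varepsilon^{-4}$

Let $N=\varepsilon^{-4}$, and let $g_t$ be the centred Gaussian density of variance $t$. We rescale $z$ to $(z_1/N,z_2/\sqrt N)$. An edge is located at its lower or left endpoint $(e_1,e_2)$, and $E_n$ is the set of edges with $e_1=n$. The law of chains with i.i.d. $\mathsf p_\varepsilon$-pieces is $\mathbf P$.

The measures $\mathsf p_\varepsilon$ converge to $\mathsf p$ with uniform exponential tails. Hence Donsker's theorem and the local renewal theorem hold uniformly:
$$\mathsf U(n,y)\le\frac C{\sqrt{n+1}},\qquad\sum_y\big|\mathsf U(n,y)-\mu^{-1}g_{\chi n}(y)\big|\to0\quad\text{as }n\to\infty,\ \varepsilon\to0.\tag{5.1}$$
For the latter, $\sum_y\mathsf U(n,y)e^{i\xi y}$ is the $n$-th Taylor coefficient of $(1-\mathbf E[s^\theta e^{i\xi\zeta}])^{-1}$. For small $\xi$, this function has a single simple pole in a disc of radius larger than $1$, located at $s=1+(\chi+o(1))\xi^2/2$. For the other $\xi\in[-\pi,\pi]$ it has none, because the steps generate $\mathbb Z^2$. Fourier inversion gives (5.1).

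### 5.1. Mean response to one coupling

Put $m_e=-2$ on horizontal edges and $m_e=-2/\sinh2\beta$ on vertical edges. Let
$$\kappa^2=4+\frac4{\sinh^22\beta}=4\coth^2(2\beta).$$

**Lemma 5.1.** *Let $\Gamma$ be an infinite chain started at $u$, with an arbitrary path in $u-\mathcal Y$ attached to it. Let $n=u_1+k$ with $k\ge0$. Then $\mathbf E\,w_e^\Gamma\le C(k+1)^{-1/2}$ for $e\in E_n$, and $\sum_{e\in E_n}\mathbf E\,w_e^\Gamma\le C$. Moreover, uniformly as $k\to\infty$ and $\varepsilon\to0$,*
$$\sum_{e\in E_n}\big|\mathbf E\,a_e(\Gamma)-m_e\,g_{\chi k}(e_2-u_2)\big|\to0 .$$

*Proof.* By (4.1), the attached path contributes $O(e^{-ck})$, so we discard it. The first two bounds follow from $w^\Gamma\le\sum_iw^{\gamma_i}$ and (5.1).

Remove the pieces one at a time from the left and telescope. This gives
$$\mathbf E\,a_e(\Gamma)=\sum_z\mathsf U(z-u)\,\psi_\varepsilon(e-z),\qquad\psi_\varepsilon(e)=\mathbf E\big[a_e(\gamma_1\circ\gamma_2\circ\cdots)-a_e(\gamma_2\circ\cdots)\big],$$
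where the last chain starts at $0$. By Lemma 4.2, $|\psi_\varepsilon(e)|\le Ce^{-c|e|}$ and $\psi_\varepsilon\to\psi_0$ pointwise. So (5.1) gives the claim with $m_e$ replaced by $\tilde m_e=\mu^{-1}\sum_f\psi_0(f)$, the sum being over the edges parallel to $e$.

It remains to identify $\tilde m_e$. Let $\eta=s$ on the edges parallel to $e$, and $\eta=0$ on the others. Let $\tau(s)$ be the corresponding surface tension in direction $\mathsf e_1$. For chains with law $\mathsf p$ and any $\rho>\tau-\tau(s)$, Theorem 4.1(b) gives
$$\sum_M\mathsf E\exp\big\{(F-\rho\theta)(\gamma_1\circ\dots\circ\gamma_M)\big\}\le\sum_{z\in\mathcal Y}e^{(\tau-\rho-\tau(s))z_1}<\infty .$$
By Jensen's inequality and the same telescoping, the $M$-th term is at least $\exp\{M\mu(s\tilde m_e-\rho-Cs^2)-C\}$. Thus $s\tilde m_e-Cs^2\le\tau-\tau(s)$ for small $s$ of both signs.

With coupling $J_{\rm h}$ on horizontal edges and $J_{\rm v}$ on vertical ones, Onsager's formula [20] for this surface tension is $2J_{\rm h}+\log\tanh J_{\rm v}$. It is differentiable, so $\tilde m_e=-\tau'(0)=m_e$. ∎

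### 5.2. Two independent chains

Fix $T>0$, and let $L$ be an integer with $L/N\to T$. Let $\pi_\varepsilon$ be probabilities on the *cell* $\{0\}\times\{0,\dots,\lfloor\sqrt N\rfloor-1\}$ whose rescalings converge to a probability $\pi$ on $[0,1]$.

Let $\mathbf P_L$ be the law of the chain started from $\pi_\varepsilon$, conditioned to have a renewal point in column $L$, and stopped there. Let $B,B'$ be independent Brownian motions with diffusivity $\chi$ and initial law $\pi$. Let $\mathcal L=\int_0^T\delta_0(B_t-B'_t)\,dt$ be their intersection local time.

**Lemma 5.2.** *Let $\Gamma,\Gamma'$ be independent with law $\mathbf P_L$, and let $\varepsilon\to0$.*

*(i) For every $b>0$, the expectations of $e^{b|\Gamma|/N}$ and $e^{b\mathcal I(\Gamma,\Gamma')/\sqrt N}$ stay bounded.*

*(ii) For $\varphi\in C_c^\infty(\mathbb R^2)$, the following convergences hold in law:*
$$\frac1{\sqrt N}\sum_ea_e(\Gamma)a_e(\Gamma')\to\kappa^2\mathcal L,\qquad\frac1N\sum_em_ea_e(\Gamma)\,\varphi\Big(\frac{e_1}N,\frac{e_2}{\sqrt N}\Big)\to\kappa^2\int_0^T\varphi(t,B_t)\,dt .$$

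*Proof.* The conditioning event has probability at least $c$. Its conditional probability, given the chain up to its first renewal point past column $L-\sqrt L$, tends to $1/\mu$ in probability. So the rescaled chains still converge to $B,B'$.

Bounds and convergences in probability may therefore be proved for unconditioned chains. By (4.1), using infinite chains and summing over $0\le e_1<L$ changes the sums in (ii) by $O(1)$.

**Step 1: proof of (i).** The first bound holds because $\Gamma$ has at most $L$ pieces. For the second, assign each edge to the longer of its two nearest pieces, one from each chain. This gives $\mathcal I\le\sum_iV_i+\sum_jV_j'$, where
$$V_i=C|\gamma_i|\exp\big\{-c\,\big(d(S_{i-1},\mathcal S')-2|\gamma_i|\big)_+\big\}.$$
Here $\mathcal S'$ is the set of renewal points of $\Gamma'$, and $V_j'$ is defined symmetrically. By Cauchy–Schwarz it suffices to treat $\sum_iV_i$.

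Fix $\Gamma'$, and let $b'=2b/\sqrt N$. Given the earlier pieces, the expectation of $e^{b'V_i}-1$ is at most $Cb'e^{-cd(S_{i-1},\mathcal S')}$. Since $\mathcal S'$ has at most one point per column, the sum of $e^{-cd(\cdot,\mathcal S')}$ over any column is bounded.

Consider a window of $m$ columns, and start from any renewal point in it. By (5.1), the expected sum of $e^{b'V_i}-1$ over the pieces starting in the window is at most $Cb'\sqrt m$. For $m=\lfloor cN/b^2\rfloor$ this is at most $1/2$. Expanding $\prod_i(1+(e^{b'V_i}-1))$ over the window then bounds its conditional expectation by $\sum_k2^{-k}=2$. The number of windows is bounded, which proves (i).

**Step 2: the first limit.** Let $Y_n$ be the height of the last renewal point with abscissa at most $n$. For $\delta>0$, put
$$d_n=\sum_{e\in E_n}a_e(\Gamma)a_e(\Gamma')-\kappa^2g_{\delta N}(Y_n-Y'_n).$$
The sum $N^{-1/2}\sum_{n<L}g_{\delta N}(Y_n-Y_n')$ converges in law to $\int_0^Tg_\delta(B_t-B_t')\,dt$, which tends to $\mathcal L$ as $\delta\to0$. So it suffices to show that
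$$\limsup_{\varepsilon\to0}\frac1N\,\mathbf E\Big(\sum_{n<L}d_n\Big)^2\le C\sqrt\delta.\tag{5.2}$$

Lemma 5.1 and the central limit theorem give $\sum_n\mathbf E|d_n|\le C\sqrt N+o(\sqrt N)$. Cone confinement gives $|d_n|\le CN$, so events of probability $N^{-10}$ may be ignored.

Let $r=\lceil\log^2N\rceil$. Outside such an event, the first $2L$ pieces of both chains have length at most $r$, and then $|d_n|\le Cr$. Hence the pairs with $|n-n'|\le3r$ contribute $O(r^2\sqrt N)=o(N)$ to the square.

Now let $n'>n+3r$. Let $\mathcal F_n$ be generated by the two chains up to their first renewal points $u,u'$ with abscissa at least $n+r$. By (4.1), $d_n$ is within $Ce^{-cr}$ of an $\mathcal F_n$-measurable variable. We may assume that $u_1,u_1'\le n+2r$.

Put $t=\chi(2n'-u_1-u_1')$, which is at least $c(n'-n)$. Lemma 5.1, applied to each chain, and the central limit theorem give
$$\mathbf E[d_{n'}\mid\mathcal F_n]=\kappa^2(g_t-g_{t+\delta N})(u_2-u_2')+o\big((n'-n)^{-1/2}\big).$$
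We have $\|g_t-g_{t+\delta N}\|_\infty=g_t(0)-g_{t+\delta N}(0)$. So the absolute values of these conditional expectations sum over $n'$ to at most $C\sqrt{\delta N}+o(\sqrt N)$. This proves (5.2).

**Step 3: the second limit.** Apply the same splitting to $d_n'=\sum_{e\in E_n}m_ea_e(\Gamma)-\kappa^2$. Now $\mathbf E|d_n'|\le C$, and $\mathbf E[d'_{n'}\mid\mathcal F_n]=o(1)$ for $n'>n+3r$, by Lemma 5.1. Thus $N^{-1}\sum_{n<tN}d'_n\to0$ in $L^2$ for each $t\le T$.

When all pieces have length at most $r$, the coefficients $a_e$ with $e\in E_n$ decay exponentially beyond distance $Cr$ from $(n,Y_n)$. So we may replace $\varphi$ by $\varphi(n/N,Y_n/\sqrt N)$. By tightness of the rescaled chain, this function of $n/N$ is approximated uniformly by step functions on a fixed fine partition. The claim follows. ∎

### 5.3. The partition function of one block

Let $\mathcal Z(s,x;t,y)$ be the fundamental solution of
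$$\partial_t\mathcal Z=\tfrac\chi2\,\partial_y^2\mathcal Z+\kappa\,\mathcal Z\xi,$$
where $\xi$ is space-time white noise. Set
$$\mathcal Z_T^\pi=\iint\mathcal Z(0,x;T,y)\,\pi(dx)\,dy,\qquad Z_L=\mathbf E_L\big[e^{H_\Gamma}\big].$$

**Proposition 5.3.** *As $\varepsilon\to0$, $Z_L$ is bounded in $L^2$ and converges in law to $\mathcal Z_T^\pi$. Moreover, $\mathbb P(\log Z_L\le-t)\le Ce^{-ct^2}$ for $t\ge0$, uniformly in small $\varepsilon$.*

*Proof.* We identify the limit through shifts of the noise, as in [24]. Put
$$\xi_\varepsilon(\varphi)=\frac1{\kappa\sqrt N}\sum_em_e\eta_e\,\varphi\Big(\frac{e_1}N,\frac{e_2}{\sqrt N}\Big).$$
These variables converge jointly to white noise, and their exponential moments converge too. By (4.3), Lemma 4.3 and Lemma 5.2,
$$\mathbb EZ_L^2\to\mathrm E\,e^{\kappa^2\mathcal L},\qquad\frac{\mathbb E[Z_Le^{\xi_\varepsilon(\varphi)}]}{\mathbb Ee^{\xi_\varepsilon(\varphi)}}\to\mathrm E\,e^{\kappa\int_0^T\varphi(t,B_t)dt}.$$
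By the Feynman–Kac formula [4], these limits equal $\mathbb E(\mathcal Z_T^\pi)^2$ and $\mathbb E[\mathcal Z_T^\pi e^{\xi(\varphi)-\|\varphi\|_2^2/2}]$ respectively.

Let $(Z',\xi)$ be a subsequential joint limit of $(Z_L,\xi_\varepsilon)$, along a countable dense family of test functions. The exponentials $e^{\xi(\varphi)}$ are total in $L^2$, so $\mathbb E[Z'\mid\xi]=\mathcal Z_T^\pi$. By Fatou's lemma, $\mathbb EZ'^2\le\mathbb E(\mathcal Z_T^\pi)^2$. Hence $Z'=\mathcal Z_T^\pi$.

For the lower tail we adapt an argument of Carmona and Hu [7]. Setting $\eta=0$ outside a large box changes $H$ by at most $1$, so we may assume that there are finitely many variables. Let
$$\alpha_e(\eta)=C\varepsilon\,Z_L^{-1}\,\mathbf E_L\big[w_e^\Gamma e^{H_\Gamma}\big].$$
By Jensen's inequality,
$$\log Z_L(\eta')\ge\log Z_L(\eta)-\sum_e\alpha_e(\eta)\mathbf 1_{\eta_e\ne\eta_e'}.\tag{5.3}$$
By (4.3) and Lemma 5.2(i), $\mathbb E[Z_L^2\sum_e\alpha_e^2]\le C$. Together with the Paley–Zygmund inequality, this shows that
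$$\mathcal G=\Big\{Z_L\ge\tfrac12,\ \sum_e\alpha_e^2\le C'\Big\}$$
has probability at least $c$, for a suitable $C'$.

Marton's inequality [5, Theorem 8.5] states that a product measure $\mathbb P$ and any $\mathbb Q\ll\mathbb P$ have a coupling $(\eta,\eta')$ with
$$\mathbb E\sum_e\big[P(\eta_e\ne\eta_e'\mid\eta)^2+P(\eta_e\ne\eta'_e\mid\eta')^2\big]\le2\,\mathrm{Ent}(\mathbb Q\mid\mathbb P).$$
Let $\mathcal H=\{\log Z_L\le-t\}$. Couple each of $\mathbb P(\cdot\mid\mathcal G)$ and $\mathbb P(\cdot\mid\mathcal H)$ with $\mathbb P$ in this way, and glue the two couplings along $\mathbb P$. Then (5.3), Cauchy–Schwarz and the triangle inequality give
$$t-\log2\le C\Big(\sqrt{\log(1/\mathbb P(\mathcal G))}+\sqrt{\log(1/\mathbb P(\mathcal H))}\Big).$$
This is the claimed bound. ∎

## 6. Proof of Theorem 1.2

Let
$$\mathsf K=\frac{\kappa^4}{24\chi}=\frac23\coth^4(2\beta)\sinh\tau .$$
Fix $\lambda\in(0,1)$ and $T\ge1$, and let $L=\lfloor TN\rfloor$. Constants in this section do not depend on $T$.

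For a probability $\pi$ on the cell, put
$$W_n^\pi=\sum_u\pi(u)\sum_{v_1=n}\mathsf Z(u,v).$$
Thus $W_L^\pi=\mathsf U_LZ_L$, where $Z_L$ is built from $\pi$.

We use two facts. First, by (4.4), cutting a chain at a renewal point changes $H$ by $O(\varepsilon)$. Second, by (4.1), for a chain from column $n$ to column $n'$, setting $\eta_e=0$ unless $n\le e_1<n'$ changes $H$ by $O(\varepsilon)$. So, up to factors $e^{O(\varepsilon)}$, portions of a chain lying in disjoint strips see independent environments.

### 6.1. Upper bounds on the surface tensions

Let $W_n=W_n^{\delta_0}$. In $W_{n+L}$, keep only the chains with a renewal point in column $n$. Condition on the environment to the left of that column, and apply Jensen's inequality to the average over the renewal point. This gives
$$\mathbb E\log W_{n+L}\ge\mathbb E\log W_n+\mathbb E\log W_L-C\varepsilon,\qquad\mathbb EW_{n+L}^\lambda\ge e^{-C\varepsilon}\,\mathbb EW_n^\lambda\,\mathbb EW_L^\lambda .$$
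By (4.5), $\mathsf S_1$ and $\mathsf S_3$, it follows that
$$\tau^{\rm q}-\tau^1\le\frac{C-\mathbb E\log Z_L}L,\qquad\tau^\lambda-\lambda\tau^1\le\frac{C-\log\mathbb EZ_L^\lambda}L .$$
Let $\varepsilon\to0$ using Proposition 5.3, and then let $T\to\infty$ using Lemma A.1. We obtain
$$\limsup_{\varepsilon\to0}\frac{\tau^{\rm q}-\tau^1}{\varepsilon^4}\le\mathsf K,\qquad\limsup_{\varepsilon\to0}\frac{\tau^\lambda-\lambda\tau^1}{\varepsilon^4}\le\mathsf K(\lambda-\lambda^3).\tag{6.1}$$

### 6.2. Lower bound

Let $\Psi(n)=\sup_\pi\mathbb E(W_n^\pi)^\lambda$, which is at most $1$. Tile each column by vertical translates of the cell, indexed by $j\in\mathbb Z$.

Consider chains from $\pi$, stopped at their first renewal point with abscissa at least $L$. Let $Q^\pi_{o,j}$ be the total weight of those ending in cell $j$ of column $L+o$. For $n\ge L$, split $W_n^\pi$ according to $(o,j)$. Subadditivity of $t\mapsto t^\lambda$ and the two facts above give
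$$\Psi(n)\le e^{C\varepsilon}\sum_{0\le o\le n-L}\beta_o\,\Psi(n-L-o),\qquad\beta_o=\sup_\pi\sum_j\mathbb E(Q^\pi_{o,j})^\lambda.\tag{6.2}$$

The mean of $Q^\pi_{o,j}$ is the probability of the corresponding event for the chain. The overshoot $o$ has exponential tails, and the height is a centred walk with at most $L$ steps. By Doob's inequality,
$$\mathbb EQ^\pi_{o,j}\le Ce^{-c(o+|j|/\sqrt T)}.$$
We also have $Q^\pi_{o,j}\le W^\pi_{L+o}$.

Fix $0<\delta<\mathsf K(\lambda-\lambda^3)$, and put $\rho=(\mathsf K(\lambda-\lambda^3)-\delta)\,\varepsilon^4$. Use the first bound on $Q^\pi_{o,j}$ when $\max(o,|j|)>T^2$, and the second for the remaining $O(T^4)$ terms. Proposition 5.3, compactness of the set of probabilities on $[0,1]$, and Lemma A.1 give
$$\limsup_{\varepsilon\to0}\sum_o\beta_o\,e^{\rho(L+o)}\le C_\lambda\sqrt T\,e^{CT-c\lambda T^{3/2}}+CT^4e^{-\delta T+o(T)}.$$
Fix $T$ so that the right-hand side is less than $1/2$. For small $\varepsilon$, induction in (6.2) gives $\Psi(n)\le e^{\rho L}e^{-\rho n}$.

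Insert this bound in (4.5), noting that $\rho<\lambda\alpha'/2$. We obtain $\tau^\lambda-\lambda\tau^1\ge\rho$. Since $\delta$ is arbitrary, (6.1) yields
$$\tau^\lambda-\lambda\tau^1=\big(\mathsf K(\lambda-\lambda^3)+o(1)\big)\varepsilon^4.\tag{6.3}$$

Finally, $\tau^{\rm q}\ge\tau^\lambda/\lambda$ for every $\lambda\in(0,1)$. Letting $\lambda\downarrow0$ after $\varepsilon\downarrow0$ and using (6.1) gives
$$\tau^{\rm q}-\tau^1=(\mathsf K+o(1))\,\varepsilon^4 .$$
This is the case $\lambda=1$ of the theorem. Combined with (6.3), it gives $\lambda\tau^{\rm q}-\tau^\lambda=(\mathsf K\lambda^3+o(1))\varepsilon^4$ for $\lambda<1$. ∎

## Appendix A. The stochastic heat equation at large times

Rescaling time by $\kappa^4/\chi$ reduces our equation to the standard one. We use three known facts.

- The law of $\mathcal Z(0,0;T,y)/g_{\chi T}(y)$ does not depend on $y$. It has mean $1$ and a finite second moment [3, 4].
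- $T^{-1}\mathbb E\log\mathcal Z(0,0;T,0)\to-\mathsf K$. This follows from the one-point asymptotics of [3] and the lower-tail bound of [10].
- $T^{-1}\log\mathbb E\,\mathcal Z(0,0;T,0)^\lambda\to\mathsf K(\lambda^3-\lambda)$ for every $\lambda>0$ [11, Theorem 1.1(a)].

**Lemma A.1.** *Let $\lambda\in(0,1)$. As $T\to\infty$, uniformly over probabilities $\pi$ on $[0,1]$,*
$$\mathbb E\log\mathcal Z_T^\pi\ge-\mathsf KT-o(T),\qquad\log\mathbb E(\mathcal Z_T^\pi)^\lambda=\mathsf K(\lambda^3-\lambda)T+o(T).$$

*Proof.* The variable $\mathcal Z_T^\pi$ is an average of variables distributed as $\mathcal Z(0,0;T,0)/g_{\chi T}(0)$. Both lower bounds therefore follow from Jensen's inequality.

For the upper bound, let $\mathcal F$ be generated by the noise during the time interval $[1,T]$. We have $\pi*g_\chi\le Cg_{2\chi}$ and $\sum_{j\in\mathbb Z}g_\chi(j-y)\ge c$. Hence
$$\mathbb E[\mathcal Z_T^\pi\mid\mathcal F]\le C\sum_jV_j,\qquad V_j=\mathbb E\big[\mathcal Z(-1,0;T+1,j)\mid\mathcal F\big].$$

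Given $\mathcal F$, the ratio $\mathcal Z(-1,0;T+1,j)/V_j$ is an average of products of two independent normalized partition functions, of durations $2$ and $1$. It has conditional mean $1$ and bounded conditional second moment. By Hölder's inequality, its conditional $\lambda$-th moment is at least $c$. Therefore
$$\mathbb E(\mathcal Z_T^\pi)^\lambda\le C\sum_j\mathbb EV_j^\lambda\le C\sum_je^{-\lambda j^2/(2\chi(T+2))}\;\mathbb E\,\mathcal Z(0,0;T+2,0)^\lambda .$$
The last sum over $j$ is $O(\sqrt T)$, and the claim follows. ∎

## References

1. T. Alberts, K. Khanin, J. Quastel. The intermediate disorder regime for directed polymers in dimension 1+1. *Ann. Probab.* 42 (2014).
2. K. S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. *Ann. Probab.* 25 (1997).
3. G. Amir, I. Corwin, J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions. *Comm. Pure Appl. Math.* 64 (2011).
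4. L. Bertini, N. Cancrini. The stochastic heat equation: Feynman–Kac formula and intermittence. *J. Stat. Phys.* 78 (1995).
5. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
6. M. Campanino, D. Ioffe, Y. Velenik. Ornstein–Zernike theory for finite range Ising models above $T_c$. *Probab. Theory Related Fields* 125 (2003).
7. P. Carmona, Y. Hu. On the partition function of a directed polymer in a Gaussian random environment. *Probab. Theory Related Fields* 124 (2002).
8. S. Chatterjee. A general method for lower bounds on fluctuations of random variables. *Ann. Probab.* 47 (2019).
9. F. Comets, V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2 (2006).
10. I. Corwin, P. Ghosal. Lower tail of the KPZ equation. *Duke Math. J.* 169 (2020).
11. S. Das, L.-C. Tsai. Fractional moments of the stochastic heat equation. *Ann. Inst. Henri Poincaré Probab. Stat.* 57 (2021).
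12. H. Duminil-Copin, A. Raoufi, V. Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. *Ann. of Math.* 189 (2019).
13. H.-O. Georgii. *Gibbs Measures and Phase Transitions.* De Gruyter, 1988.
14. G. Grimmett. *The Random-Cluster Model.* Springer, 2006.
15. G. Grimmett, M. Piza. Decay of correlations in random-cluster models. *Comm. Math. Phys.* 189 (1997).
16. D. A. Huse, C. L. Henley. Pinning and roughening of domain walls in Ising systems due to random impurities. *Phys. Rev. Lett.* 54 (1985).
17. D. Ioffe, S. Ott, S. Shlosman, Y. Velenik. Critical prewetting in the 2d Ising model. *Ann. Probab.* 50 (2022).
18. M. Kardar. Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities. *Nuclear Phys. B* 290 (1987).
19. H. Lacoin. New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* 294 (2010).
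20. B. M. McCoy, T. T. Wu. *The Two-Dimensional Ising Model.* Harvard University Press, 1973.
21. M. Nakashima. Free energy of directed polymers in random environment in 1+1-dimension at high temperature. *Electron. J. Probab.* 24 (2019).
22. C. M. Newman, M. Piza. Divergence of shape fluctuations in two dimensions. *Ann. Probab.* 23 (1995).
23. C.-E. Pfister, Y. Velenik. Interface, surface tension and reentrant pinning transition in the 2D Ising model. *Comm. Math. Phys.* 204 (1999).
24. A. Shamov. On Gaussian multiplicative chaos. *J. Funct. Anal.* 270 (2016).
25. M. Wouts. Surface tension in the dilute Ising model. The Wulff construction. *Comm. Math. Phys.* 289 (2009).
26. N. Zygouras. Strong disorder in semidirected random polymers. *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013).
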